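# Simplex Condensates and the Higgs Mechanism with Type-II Nambu-Goldstone Bosons in Gauged SU(N) Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate with type-II Nambu-Goldstone (NG) bosons carries non-Abelian charge, which must be neutralized once the symmetry is gauged. We determine how the gauge field does this by itself, without a background charge, in the SU($N$) theory of one fundamental scalar at finite chemical potential. We work at tree level and allow arbitrary periodic configurations. For $N=3$ and $4$ we find the exact ground state and prove that it is unique up to symmetries: the colors condense with momenta at the vertices of an equilateral triangle or a regular tetrahedron. Exactly four modes are gapless, all of type I. For $N\ge5$ the energy lies strictly above the bound that these states saturate. At weak coupling and large $N$ the energy cost of gauging tends to $\sqrt{8/3}$ times the bound, and the momenta follow a semicircle law. We also prove that the gauged ferromagnet has no crystalline ground state, which settles at tree level a question of Watanabe and Murayama.

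## I. Introduction

In the relativistic Higgs mechanism every broken generator supplies one NG boson, which becomes the longitudinal mode of one gauge boson. At finite density this pairing can fail. If the commutator of two broken charges has an expectation value, the two generators share one type-II NG boson, with quadratic dispersion, in place of two type-I bosons with linear dispersion [1–3]. The same expectation value is a source in the Gauss law. One must therefore know what neutralizes it before computing the spectrum of the gauged theory.

Hama, Hatsuda and Uchino [4] added a fixed background charge, following Kapusta [5], and studied gauged SU(2), U(2) and SU(3) models. They concluded that the NG bosons and their massive partners are absorbed, with no change in the total number of modes. Gongyo and Karasawa [6] extended the counting of degrees of freedom to general groups, without determining the spectrum. Watanabe and Murayama [7] pointed out that a fixed non-Abelian background breaks the symmetry explicitly. It must be made dynamical or omitted.

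Without a background, vector bosons condense [8]. For SU(2), Gusynin, Miransky and Shovkovy [9] found an anisotropic homogeneous solution and its spectrum. Ref. [7] argued that rotations are broken in general at weak coupling, but left two problems. First, for larger groups even the existence of homogeneous solutions is nontrivial; an ansatz was suggested for SU(3), but the ground state was not determined. Second, the homogeneous state of the gauged ferromagnet has zero modes at nonzero momentum, so the true ground state might be a crystal.

In this paper we address both problems by minimizing the classical energy without an ansatz. We solve the SU(3) model of Ref. [4], with the background removed, and its SU(4) analogue. The resulting numbers of modes are given in Table I. For every $N$ we bound the energy from both sides. We prove that the lower bound stops being sharp at $N=5$, and that the upper bound becomes sharp at weak coupling and large $N$.

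| | SU(3), $g=0$ | SU(3), $g\ne0$ | SU(4), $g=0$ | SU(4), $g\ne0$ |
|---|---|---|---|---|
| massless gauge modes | 16 | 0 | 30 | 0 |
| type-I NG bosons | 1 | 4 | 1 | 4 |
| type-II NG bosons | 2 | 0 | 3 | 0 |
| gapped modes | 3 | 18 | 4 | 34 |

*Table I. Physical modes in the condensed phase, with and without the gauge coupling $g$.*

Section II recalls the ungauged model. Section III derives the energy bounds. Section IV gives the ground state and spectrum for $N=3,4$, and Sec. V treats $N\ge5$. Section VI treats the ferromagnet, and Sec. VII summarizes. The Appendix proves an estimate used in Sec. V.

## II. Type-II NG Bosons in U(N) Model

For $\phi\in\mathbb C^N$ and $r=|\phi|$, consider

$$
\mathcal L=|(\partial_0-i\mu)\phi|^2-|\partial_i\phi|^2-V(r),\qquad V(r)=-m^2r^2+\lambda r^4, \tag{1}
$$

with $\mu,m,\lambda>0$. The ground state has $r^2=r_*^2\equiv(\mu^2+m^2)/2\lambda$ and breaks U($N$) to U($N-1$). Its spectrum consists of one type-I NG boson, one massive radial mode, and $N-1$ pairs with energies $\sqrt{p^2+\mu^2}\mp\mu$ [2,4]. The lower member of each pair is a type-II NG boson.

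Let $X^\circ$ denote the traceless part of a matrix $X$. The SU($N$) charge density of this state is $\mu(\phi\phi^\dagger)^\circ\neq0$. A uniform condensate with vanishing gauge field therefore violates the Gauss law at any nonzero gauge coupling.

## III. Gauged SU(N) Model at Finite μ

We replace $\partial_\nu$ in Eq. (1) by $D_\nu=\partial_\nu-igA_\nu$, with $g>0$, and add the Yang-Mills term. The generators obey $\mathrm{Tr}\,T^AT^B=\delta^{AB}/2$, and the U(1) symmetry remains global. For matrices we write $|X|^2=\mathrm{Tr}\,X^\dagger X$, summed over any spatial indices. With $\pi=(D_0-i\mu)\phi$, the Hamiltonian density (including the chemical potential) and the Gauss law are

$$
\mathcal H=|E|^2+|B|^2+|\pi+i\mu\phi|^2+|D\phi|^2+V(r)-\mu^2r^2, \tag{2}
$$

$$
D_iE_i=g\rho,\qquad \rho=\tfrac i2(\pi\phi^\dagger-\phi\pi^\dagger)^\circ . \tag{3}
$$

A *state* is a smooth configuration $(A_i,E_i,\phi,\pi)$ on $\mathbb R^3$ that obeys Eq. (3) and is periodic under some lattice, up to gauge transformations and constant phases. The lattice is arbitrary, so homogeneous configurations and crystals of every size and shape are included. We write $\langle\cdot\rangle$ for the spatial average, $\|X\|^2=\langle|X|^2\rangle$, and

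$$
\Omega=\inf_{\text{states}}\langle\mathcal H\rangle .
$$

The results are expressed through

$$
\eta=1-\frac1N,\qquad \gamma=\frac{\eta g}{\sqrt2},\qquad \omega(r)=(\mu-\gamma r)_+,
$$

$$
U(r)=V(r)-r^2\omega(r)^2,\qquad W(\gamma)=\min_{r\ge0}U(r), \tag{4}
$$

where $x_+=\max(x,0)$. The function $W$ is nondecreasing.

### A. Lower bound

We complete squares in the manner of Bogomolny [10]. Let $\Lambda$ be a traceless Hermitian field built covariantly from $\phi$. Add the vanishing quantity $2\langle\mathrm{Tr}\,\Lambda(g\rho-D_iE_i)\rangle$ to $\langle\mathcal H\rangle$ and integrate by parts:

$$
\begin{aligned}
\langle\mathcal H\rangle=\big\langle&|E+D\Lambda|^2+|B|^2+|\pi+i(\mu-g\Lambda)\phi|^2\\
&+|D\phi|^2-|D\Lambda|^2+V-|(\mu-g\Lambda)\phi|^2\big\rangle .
\end{aligned}
$$

Write $\phi=ru$ and $P=uu^\dagger$, and choose

$$
\Lambda=f(r)\Big(P-\frac1N\Big),\qquad f(r)=\frac{1}{\sqrt2}\min\Big(r,\frac\mu\gamma\Big). \tag{5}
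$$

This is a Lipschitz function of $\phi$, so zeros of $\phi$ do not affect the integration by parts. It satisfies $(\mu-g\Lambda)\phi=\omega(r)\phi$. With $D^\perp u=(1-P)Du$ we have

$$
|D\phi|^2=(\nabla r)^2+r^2|u^\dagger Du|^2+r^2|D^\perp u|^2,
$$

$$
|D\Lambda|^2=\eta f'^2(\nabla r)^2+2f^2|D^\perp u|^2 .
$$

Therefore

$$
\begin{aligned}
\langle\mathcal H\rangle=\big\langle&|E+D\Lambda|^2+|B|^2+|\pi+i\omega(r)\phi|^2+r^2|u^\dagger Du|^2\\
&+(1-\eta f'^2)(\nabla r)^2+(r^2-2f^2)|D^\perp u|^2+U(r)\big\rangle .
\end{aligned}\tag{6}
$$

Every term before $U$ is nonnegative, so $\Omega\ge W(\gamma)$.

### B. Upper bound

Choose distinct vectors $k_1,\dots,k_N\in\mathbb R^3$ with $\sum_ak_a=0$, and put $q_{ab}=k_a-k_b$. Color indices $a,b,c$ are summed only where shown. For constants $r,\omega>0$ take

$$
A_i=0,\qquad \phi_a=\frac{r}{\sqrt N}e^{ik_a\cdot x},\qquad \pi=-i\omega\phi,
$$

$$
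E_{ab}=-\frac{ig\omega r^2}{N}\frac{q_{ab}}{q_{ab}^2}e^{iq_{ab}\cdot x}\quad(a\ne b),\qquad E_{aa}=0 . \tag{7}
$$

This solves Eq. (3), because $P-1/N$ has zero diagonal. A translation acts as a constant gauge transformation, so the state is homogeneous. Denoting the average over pairs $a\neq b$ by a bar,

$$
\mathcal H=\tfrac12\eta r^2\,\overline{q^2}+\eta g^2\omega^2r^4\,\overline{q^{-2}}+(\omega^2-2\mu\omega)r^2+V(r).
$$

Minimizing over a common scale of the $k_a$ turns the first two terms into $2C\gamma\omega r^3$, where

$$
C^2=\overline{q^2}\;\overline{q^{-2}} .
$$

Taking the infimum over $\omega$ and $r$, we obtain for all couplings and any choice of the $k_a$

$$
W(\gamma)\le\Omega\le W(C\gamma). \tag{8}
$$

By the Cauchy-Schwarz inequality $C\ge1$, with equality exactly when all $|q_{ab}|$ agree. The $k_a$ then form a regular simplex, which fits in $\mathbb R^3$ only for $N\le4$.

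### C. Condensed phase

From now on we assume

$$
\mu>\gamma m/\sqrt{2\lambda}. \tag{9}
$$

This range includes weak gauge coupling at any fixed $\mu$. For $r<\mu/\gamma$,

$$
\frac{U'(r)}{2r}=2(\lambda-\gamma^2)r^2+3\mu\gamma r-\mu^2-m^2 .
$$

The right side is negative at $r=0$ and positive at $r=\mu/\gamma$, so it has exactly one root in between, and that root is simple. For $r\geq\mu/\gamma$ we have $U'>0$. Thus $U$ has a unique minimum, which is nondegenerate, at

$$
r_0=\frac{2(\mu^2+m^2)}{3\mu\gamma+\sqrt{9\mu^2\gamma^2+8(\lambda-\gamma^2)(\mu^2+m^2)}} . \tag{10}
$$

We put $\omega_0=\mu-\gamma r_0>0$ and $\kappa^2=\sqrt2\,g\omega_0r_0$.

## IV. Gauged SU(3) and SU(4) Models at Finite μ

### A. Ground state

For $N=3,4$, Eq. (8) gives $\Omega=W(\gamma)$. The minimum is attained by Eq. (7) with $r=r_0$, $\omega=\omega_0$, and the $k_a$ at the vertices of a regular simplex of edge $\kappa$. A gauge transformation makes all fields constant:

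$$
\phi=\frac{r_0}{\sqrt N}(1,\dots,1)^t,\qquad
gA_i=-\mathrm{diag}(k_{1i},\dots,k_{Ni}),\qquad
A_0=-\frac{r_0}{\sqrt2}\Big(P-\frac1N\Big). \tag{11}
$$

We call this the *simplex condensate*. Setting $N=2$ in these formulas reproduces the solution of Ref. [9].

To see whether there are other ground states, we return to Eq. (6). For any $N$, a state with $\langle\mathcal H\rangle=W(\gamma)$ has $r=r_0$, $B=0$, $E=-D\Lambda$, $\pi=-i\omega_0\phi$ and $u^\dagger Du=0$. Since $B=0$, we may choose $A_i=0$ on $\mathbb R^3$. The last condition and the Gauss law become

$$
u^\dagger\nabla u=0,\qquad -\Delta P=\kappa^2\Big(P-\frac1N\Big). \tag{12}
$$

Insert $\Delta P=(\Delta u)u^\dagger+u\Delta u^\dagger+2\partial_iu\,\partial_iu^\dagger$, and multiply on the left by $1-P$. Multiplying on the right by $1-P$ gives the first equation below. Multiplying on the right by $u$ gives $\Delta u\propto u$, with coefficient $u^\dagger\Delta u=-|\nabla u|^2$. Hence

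$$
\partial_iu\,\partial_iu^\dagger=\frac{\kappa^2}{2N}(1-P),\qquad \Delta u=-\frac{\eta\kappa^2}{2}u . \tag{13}
$$

The left side of the first equation has rank at most three, and the right side has rank $N-1$. So for $N\ge5$ no state, homogeneous or not, saturates the bound.

For $N=3,4$ we solve Eq. (13), using units with $\kappa^2=2N$ in this subsection. The matrix $h_{ij}=\partial_iu^\dagger\partial_ju$ is real and symmetric, as follows from the curl of $u^\dagger\nabla u=0$. It has the same nonzero eigenvalues as $\partial_iu\,\partial_iu^\dagger$, so it is a projector of rank $n=N-1$. For $N=4$ this means $h_{ij}=\delta_{ij}$.

For $N=3$ we have locally $h_{ij}=\delta_{ij}-t_it_j$, with $|t|=1$ and $t\cdot\nabla u=0$. Equations (12) and (13) give

$$
\partial_ih_{ij}=\mathrm{Re}\,(\Delta u^\dagger\partial_ju)+\tfrac12\partial_jh_{ii}=0 .
$$

The component of this equation orthogonal to $t$ is $t\cdot\nabla t=0$. Differentiating $t\cdot\nabla u=0$ then gives

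$$
\partial_it_j+\partial_jt_i=-t\cdot\nabla h_{ij}=0 .
$$

Thus $t=t_0+\theta\times x$ with constant $t_0$ and $\theta$, and $|t|=1$ forces $\theta=0$. In both cases, therefore, $u$ depends on $n$ Cartesian coordinates, in which $h_{ij}=\delta_{ij}$.

The next step is the classical rigidity argument for flat minimal Lagrangian submanifolds of complex projective space [11]. The vectors $u,\partial_1u,\dots,\partial_nu$ form an orthonormal basis of $\mathbb C^N$. Since $h$ is constant, the real part of $\partial_ku^\dagger\partial_i\partial_ju$ is antisymmetric in $k,j$. It is also symmetric in $i,j$, and so it vanishes. The imaginary part is symmetric in both pairs. Thus

$$
\partial_i\partial_ju=-\delta_{ij}u+iZ_{ijk}\partial_ku ,
$$

where $Z$ is real and totally symmetric, and is traceless by Eq. (13). Symmetry of $\partial_l\partial_i\partial_ju$ in $l,i$ requires

$$
\partial_lZ_{ijm}=\partial_iZ_{ljm},\qquad
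\delta_{ij}\delta_{lm}+Z_{ijk}Z_{lkm}=\delta_{lj}\delta_{im}+Z_{ljk}Z_{ikm}.
$$

The first relation and tracelessness give $\Delta Z=0$. Contracting $i$ with $j$ and $l$ with $m$ in the second gives $|Z|^2=n(n-1)$. Hence $|\nabla Z|^2=\frac12\Delta|Z|^2=0$.

The unitary matrix $\mathsf F=(u,\partial_1u,\dots,\partial_nu)$ therefore obeys $\partial_i\mathsf F=i\mathsf FK_i$ with constant Hermitian $K_i$. These commute, because mixed derivatives agree. After a constant U($N$) rotation, $u_a=c_ae^{ik_a\cdot x}$ with $c_a\ge0$. In Eq. (12), the diagonal entries give $c_a^2=1/N$, the off-diagonal entries give $|q_{ab}|=\kappa$, and $u^\dagger\nabla u=0$ gives $\sum_ak_a=0$.

*For $N=3,4$ the simplex condensate is therefore the only ground state, up to gauge transformations, spatial rotations and the global phase.*

The gauge-invariant tensor $\phi^\dagger D_iD_jD_l\phi\propto\sum_ak_{ai}k_{aj}k_{al}$ shows that rotations are broken to a finite group throughout the range (9). The SU(3) ansatz suggested in Ref. [7], with $A_z^5$ and $A_y^7$ nonzero, has $B\neq0$ and is not the ground state of this model.

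### B. Zero modes

Off the constraint surface, the right side of Eq. (6) differs from $\langle\mathcal H\rangle$ by a multiple of the Gauss law. It generates the same gauge-invariant dynamics, with $A_0=-\Lambda$, and Eq. (11) is an unconstrained minimum of it. The quadratic Hamiltonian is therefore the sum of the linearized squares in Eq. (6) and $\frac12U''(r_0)\,\delta r^2$.

Call a fluctuation *null* if it obeys the linearized Gauss law and all these squares vanish. We now find all null fluctuations on $\mathbb R^3$, with no condition at infinity.

Use the gauge of Eq. (7). Since $\delta B=0$, we can set $\delta A_i=0$. Then $\delta r=0$, and $\delta E$ and $\delta\pi$ are fixed by $\delta u$, which solves the linearization of Eqs. (12) and (13). Write

$$
\delta u_a=\zeta_au_a,\qquad \zeta_a=\alpha_a+i\beta_a,\qquad d_a=k_a\cdot\nabla ,
$$

and note that $\sum_ad_a=0$.

The second of Eqs. (13) gives $(\Delta+2id_a)\zeta_a=0$. For $a\ne b$, Eq. (12) gives $[\Delta+2i(d_a-d_b)](\zeta_a+\zeta_b^*)=0$, which then reduces to $d_a\zeta_b^*=d_b\zeta_a$. Together with the diagonal entries and the first of Eqs. (12), these imply

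$$
(\Delta+\kappa^2)\alpha_a=0,\qquad
d_a\beta_b+d_b\beta_a=-\kappa^2\delta_{ab}\alpha_a,\qquad
\sum_a(\nabla\beta_a+2\alpha_ak_a)=0 . \tag{14}
$$

Put $F=-\kappa^{-2}\sum_a\beta_a$. Summing the middle equation over $b$ gives $\alpha_a=d_aF$. By the last equation, $F$ depends only on the projection of $x$ onto the span of the $k_a$.

For distinct $a,b,c$, the expression $d_bd_c\beta_a$ is symmetric in $b,c$ and antisymmetric in $a,b$, so it vanishes. Applying $d_a$ gives $d_ad_bd_cF=0$. The $N-2$ vectors $k_c$ with $c\neq a,b$ are independent and orthogonal to $q_{ab}$. Hence $d_ad_bF$ depends only on $q_{ab}\cdot x$. It is annihilated by $\Delta+\kappa^2$, so it is a combination of $e^{\pm iq_{ab}\cdot x}$.

On the span of the simplex, $\sum_ak_ak_a^t=\kappa^2/2$. Therefore

$$
\Delta F=-\frac{2}{\kappa^2}\sum_{a\ne b}d_ad_bF .
$$

Also, $(\Delta+\kappa^2)F$ is constant, since every $d_a$ annihilates it. So $F$ is a constant plus a combination of the waves $e^{iq_{ab}\cdot x}$. A constant gauge transformation $\delta u=i\xi u$ adds $\sum_{a,b}\xi_{ab}e^{-iq_{ab}\cdot x}$ to $\sum_a\beta_a$, and we use it to remove these waves.

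Every null fluctuation is thus gauge equivalent to one with

$$
\delta A_i=0,\qquad \alpha_a=0,\qquad \Delta\beta_a=0,\qquad d_a\beta_b+d_b\beta_a=0,\qquad \sum_a\beta_a=\text{const}. \tag{15}
$$

The $q_{ab}$ with $a\neq b$ are all distinct, so the remaining gauge freedom only shifts the $\beta_a$ by constants with zero sum. Hence $\nabla\beta_a$ and $\sum_a\beta_a$ are gauge invariants of the fluctuation, and they all vanish only if it is pure gauge. A pure gauge fluctuation also determines its gauge parameter uniquely, because a constant $\xi$ with $\xi u(x)=0$ for all $x$ is zero.

Now consider a null fluctuation of momentum $p$ about the constant background (11). Its invariants are proportional to $e^{ip\cdot x}$.

For $p\ne0$, Eq. (15) forces the invariants to vanish. There are no physical zero modes.

For $p=0$, the constants $\delta k_a=\nabla\beta_a$ obey $\sum_a\delta k_a=0$ and preserve all products $k_a\cdot k_b$ to first order. They describe a rigid rotation of the simplex. With the phase $\sum_a\beta_a$, this gives a four-dimensional space $\mathcal Z$ of zero modes.

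The symplectic form vanishes on $\mathcal Z$. To see this, rotate the $k_a$ in Eq. (11) and multiply $\phi$ by $e^{i\vartheta}$. Along this family $\mathrm{Tr}\,E_i\delta A_i=0$, since $E_i$ has zero diagonal. The canonical one-form reduces to $\pi^\dagger\delta\phi+\text{c.c.}=-2\omega_0r_0^2\,\delta\vartheta$, which is closed.

### C. Spectrum

At each momentum there are $3(N^2-1)+2N$ canonical pairs, and the $N^2-1$ gauge directions are independent. The physical phase space thus depends smoothly on $p$ and has dimension $2\mathcal N$, where

$$
\mathcal N=2(N^2-1)+2N .
$$

In a smooth basis the quadratic Hamiltonian is $H(p)=L(p)^\dagger L(p)$, where $L(p)$ lists the linearized expressions being squared. The equation of motion is $i\dot v=J(p)H(p)v$, with $J$ Hermitian and invertible. The frequencies are the eigenvalues of the Hermitian matrix

$$
\mathcal M(p)=H^{1/2}JH^{1/2}.
$$

Reality of the fields makes the spectra of $J(0)$ and $\mathcal M(0)$ symmetric about zero. By continuity, $J(p)$ has $\mathcal N$ positive eigenvalues for all $p$. Since $H(p)>0$ for $p\ne0$, there are $\mathcal N$ strictly positive branches there.

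We next show that $H(p)\ge c\,p^2$ near $p=0$ for some $c>0$. Otherwise there are $p_j\to0$ and unit vectors $v_j$ with $L(p_j)v_j=o(|p_j|)$. The part of $v_j$ orthogonal to $\mathcal Z$ is then $O(|p_j|)$. Along a subsequence we obtain a direction $e$, a nonzero $z\in\mathcal Z$ and a vector $w$ with

$$
L(se)(z+sw)=O(s^2)\qquad(s\to0).
$$

Differentiate the corresponding plane wave with respect to $s$ at $s=0$. The result is an exactly null fluctuation, equal to a constant plus $i(e\cdot x)z$. For its invariants, the Hessian of $\beta_a$ is $i\,e\otimes\delta k_a$, where $\delta k_a$ belongs to $z$. By Eq. (15) this matrix is symmetric and traceless, so $\delta k_a=0$. Constancy of $\sum_a\beta_a$ removes the phase component of $z$ as well. Thus $z=0$, a contradiction.

Since $L(p)=O(|p|)$ on $\mathcal Z$, four eigenvalues of $H(p)$ are of exact order $p^2$. The others stay away from zero and have a smooth spectral projector. It follows that $|\det\mathcal M(p)|$ is of exact order $|p|^8$, and that $\mathcal M(p)=\mathcal M(0)+O(|p|)$.

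The vanishing of the symplectic form on $\mathcal Z$ means $J(0)^{-1}\mathcal Z\subset\mathcal Z^\perp$. Therefore

$$
\dim\ker\mathcal M(0)=\dim\mathcal Z+\dim\big(J(0)^{-1}\mathcal Z\cap\mathcal Z^\perp\big)=8 .
$$

Eight frequencies are thus $O(|p|)$, and their product is of exact order $|p|^8$. Each is then of exact order $|p|$. Four of them are positive, because $\mathcal M(0)$ has $\mathcal N-4$ positive eigenvalues.

*The spectrum contains exactly four gapless modes, each linear in $|p|$ in every direction. The other $\mathcal N-4$ modes are gapped, and no branch reaches zero at $p\neq0$.*

This establishes Table I. The four gapless modes are the type-I NG bosons of the global U(1) and the three rotations. The mismatch between NG bosons and broken global generators has disappeared.

## V. Gauged SU(N) Models with N ≥ 5

The rank argument after Eq. (13) does not exclude sequences of states whose energies approach $W(\gamma)$. To control such sequences we use gauge-invariant correlation functions.

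Fix $\bar r,\bar\omega>0$. Consider a sequence of states, along which $g$ and $N$ may vary, with

$$
\|B\|\to0,\qquad \|\pi+i\bar\omega\phi\|\to0,\qquad \|r^2-\bar r^2\|\to0, \tag{16}
$$

and with a bounded ratio

$$
R=\frac{\|D\phi\|^2+\|E\|^2}{2\gamma\bar\omega\bar r^3}.
$$

Let $\bar\kappa^2=\sqrt2\,g\bar\omega\bar r$, and let $T_y$ be parallel transport along the straight line from $x+y/\bar\kappa$ to $x$.

The Appendix proves the following. Along a subsequence, $\eta$ and $R$ converge, and we keep the same letters for their limits. There are probability measures $\nu$ and $\sigma$ on $\mathbb R^3$, with $\sigma$ even, such that

$$
\bar r^{-2}\langle\phi^\dagger T_y\phi\rangle\to\hat\nu(y)\equiv\int e^{ik\cdot y}d\nu(k),
$$

$$
|\hat\nu(y)|^2\le1-\eta+\eta\,\hat\sigma(y), \tag{17}
$$

$$
R\ge\frac1\eta\int k^2d\nu+\frac12\int\frac{d\sigma}{q^2}. \tag{18}
$$

Here $\nu$ and $\sigma$ are the momentum distributions of the scalar and of its color density, in units of $\bar\kappa$.

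### A. Strict inequality for N ≥ 5

Fix $N$ and the couplings, and suppose that some sequence has $\langle\mathcal H\rangle\to W(\gamma)$. By Sec. III C, $U-W$ is at least a positive multiple of $(r^2-r_0^2)^2$. Also $r|\omega(r)-\omega_0|\le\gamma|r^2-r_0^2|$. Equation (6) then gives Eq. (16) with $\bar r=r_0$ and $\bar\omega=\omega_0$. Substituting in Eq. (2),

$$
\|D\phi\|^2+\|E\|^2\to2\omega_0(\mu-\omega_0)r_0^2=2\gamma\omega_0r_0^3 ,
$$

so that $R=1$.

Equation (17) implies

$$
\eta(1-\hat\sigma)\le1-|\hat\nu|^2\le2(1-\mathrm{Re}\,\hat\nu)\le\int(k\cdot y)^2d\nu .
$$

Let $y\to0$ along the three axes and use Fatou's lemma. This gives $\frac\eta2\int q^2d\sigma\le\int k^2d\nu$, and Eq. (18) yields $1\ge\frac12\int(q^2+q^{-2})d\sigma$. Hence $\sigma$ is supported on the unit sphere and $\int k^2d\nu=\eta/2$.

Now average Eq. (17) over the sphere $|y|=s$. With $j_0(s)=\sin s/s$, the Cauchy-Schwarz inequality gives

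$$
\Big(\int j_0(s|k|)\,d\nu\Big)^2\le1-\eta+\eta j_0(s)=1-\frac{\eta s^2}6+\frac{\eta s^4}{120}+O(s^6).
$$

Apply Fatou's lemma to the nonnegative function $j_0(x)-1+x^2/6$, and use $\int k^4d\nu\ge\eta^2/4$. The left side is at least

$$
\Big(1-\frac{\eta s^2}{12}+\frac{\eta^2s^4}{480}-o(s^4)\Big)^2=1-\frac{\eta s^2}6+\frac{\eta^2s^4}{90}-o(s^4).
$$

Comparing the $s^4$ terms gives $\eta\le3/4$, that is, $N\le4$.

*Throughout the range (9), $\Omega=W(\gamma)$ holds if and only if $N\le4$.*

For the first two cases beyond this threshold, Eq. (8) still confines $\Omega$ to a narrow interval. For $N=5$, a triangular bipyramid with equatorial edge $1$ and apex separation $\sqrt{3/2}$ has $C^2=21665/20400$. For $N=6$, the octahedron has $C^2=27/25$. Thus

$$
W(\gamma)<\Omega\le W(1.031\gamma)\quad(N=5),\qquad W(\gamma)<\Omega\le W(1.04\gamma)\quad(N=6).
$$

### B. Large N

Define

$$
I(\nu)=\iint\frac{d\nu(k)\,d\nu(k')}{|k-k'|^2}=\int\frac{|\hat\nu(y)|^2}{4\pi|y|}d^3y,\qquad
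\mathcal F(\nu)=\int k^2d\nu+\tfrac12I(\nu).
$$

The minimizer of $\mathcal F$ is a known Riesz equilibrium measure [12]:

$$
d\nu_*=\frac{4}{\pi^2k_*^4}\sqrt{(k_*^2-k^2)_+}\;d^3k,\qquad k_*^2=\sqrt{8/3}. \tag{19}
$$

We verify this directly. Let $\Phi(k)=\int|k-k'|^{-2}d\nu_*(k')$. After the angular integration, with $k>0$ now the modulus,

$$
(k\Phi)'=-\frac3\pi\,\mathrm{P}\!\!\int_{-k_*}^{k_*}\frac{s\sqrt{k_*^2-s^2}}{k-s}\,ds
=\tfrac32k_*^2-3k^2+3k\sqrt{(k^2-k_*^2)_+}\,.
$$

Hence

$$
\Phi+k^2=\tfrac32k_*^2+\frac{(k^2-k_*^2)_+^{3/2}}{k}.
$$

This function is constant on the support of $\nu_*$ and larger outside. For any probability measure with finite $\mathcal F$, it follows that

$$
\mathcal F(\nu)-\mathcal F(\nu_*)=\int(\Phi+k^2)\,d(\nu-\nu_*)+\tfrac12I(\nu-\nu_*)\ge0,
$$

with equality only for $\nu=\nu_*$. From $\int k^2d\nu_*=k_*^2/2$ we also get $I(\nu_*)=\mathcal F(\nu_*)=k_*^2$.

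For the upper bound, draw the $k_a$ independently from $\nu_*$ and subtract their mean. The expectation of $\frac12(\overline{q^2}+\overline{q^{-2}})$ is $k_*^2$, so some choice has $C\le k_*^2$. Therefore, for all $N$ and all couplings,

$$
W(\gamma)\le\Omega\le W\big(\sqrt{8/3}\,\gamma\big). \tag{20}
$$

Now let $g\to0$ and $N\to\infty$, at any relative rate, with $\mu,m,\lambda$ fixed. Take any states with $\langle\mathcal H\rangle=\Omega+o(g)$. Equations (4) and (10) give

$$
W(\gamma)=-\lambda r_*^4+2\gamma\mu r_*^3+O(\gamma^2),
$$

while Eq. (2) can be written as

$$
\langle\mathcal H\rangle+\lambda r_*^4=\|E\|^2+\|D\phi\|^2+\|B\|^2+\|\pi+i\mu\phi\|^2+\lambda\|r^2-r_*^2\|^2 .
$$

By Eq. (20) the left side is $O(g)$. So Eq. (16) holds with $\bar r=r_*$ and $\bar\omega=\mu$, and every limit of $R$ is at most $\sqrt{8/3}$.

In this limit $\eta=1$, and Eq. (17) reads $\hat\sigma\ge|\hat\nu|^2$. Consequently

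$$
\int\frac{d\sigma}{q^2}=\lim_{\epsilon\downarrow0}\int\frac{e^{-\epsilon|y|}}{4\pi|y|}\hat\sigma(y)\,d^3y\ge I(\nu).
$$

Equation (18) now gives $R\ge\mathcal F(\nu)\ge\sqrt{8/3}$. Equality must hold, so $\nu=\nu_*$. Since this argument applies to every subsequence, we conclude that

$$
\frac{\Omega+\lambda r_*^4}{2\gamma\mu r_*^3}\to\sqrt{\frac83},\qquad
\frac{\langle\phi^\dagger T_y\phi\rangle}{r_*^2}\to\hat\nu_*(y)=\frac{8J_2(k_*|y|)}{(k_*|y|)^2}, \tag{21}
$$

where $J_2$ is the Bessel function.

*Both constants in Eq. (20) are therefore optimal. At weak coupling and large $N$, all nearly minimizing states have the semicircle momentum distribution (19).* In particular, no crystal improves on the homogeneous states (7) at order $g$ in this limit.

## VI. Gauged Ferromagnet

Ref. [4] proposed the ferromagnet as a further problem, and Ref. [7] asked whether it crystallizes when gauged. In the SO(3) model of Ref. [7], a unit vector $\mathbf n$ has magnetization density $m_3>0$ and stiffness $\rho_s$. The energy density and Gauss law are

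$$
\mathcal H=\tfrac12\mathbf E_i^2+\tfrac12c^2\mathbf B_i^2+\tfrac12\rho_s(D_i\mathbf n)^2,\qquad D_i\mathbf E_i=gm_3\mathbf n ,
$$

where $c$ is the speed of the gauge bosons. For periodic states, integration by parts gives

$$
\langle\mathcal H\rangle=gm_3\sqrt{\rho_s}+\tfrac12\big\langle(\mathbf E_i+\sqrt{\rho_s}D_i\mathbf n)^2+c^2\mathbf B_i^2\big\rangle .
$$

The squares vanish exactly when, in a gauge with $A_i=0$, we have $\mathbf E_i=-\sqrt{\rho_s}\,\partial_i\mathbf n$ and

$$
-\Delta\mathbf n=\kappa_F^2\mathbf n,\qquad \kappa_F^2=gm_3/\sqrt{\rho_s}. \tag{22}
$$

The spiral $\mathbf n=(\cos\kappa_Fz,\sin\kappa_Fz,0)$ is a solution. It is gauge equivalent to the homogeneous state of Ref. [7].

Consider any other minimizing state. In this gauge, lattice translations act on $\mathbf n$ by constant rotations. Their commutators fix every value of the nonconstant field $\mathbf n$, so the rotations commute. The squares of commuting rotations share an axis. On the doubled lattice, the components of $\mathbf n$ in a common eigenbasis are therefore Bloch waves. Equation (22) then leaves a finite sum

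$$
\mathbf n=\sum_{k\in S}\mathbf c_ke^{ik\cdot x},\qquad |k|=\kappa_F,\qquad \mathbf c_{-k}=\mathbf c_k^*\ne0 .
$$

Suppose $S$ is more than one pair $\pm k$. Its convex hull is then a polygon or polyhedron with vertex set $S$, and no edge passes through the origin.

For a vertex $k$, the momentum $2k$ is a sum of two elements of $S$ in only one way. The same holds, up to order, for $k+k'$ when $k,k'$ are the ends of an edge. These Fourier components of $\mathbf n^2=1$ give

$$
\mathbf c_k\cdot\mathbf c_k=0,\qquad \mathbf c_k\cdot\mathbf c_{k'}=0 .
$$

Orthogonal null vectors in $\mathbb C^3$ are proportional. The edge graph is connected, so $\mathbf c_k^*\propto\mathbf c_k$. This implies $\mathbf c_k^*\cdot\mathbf c_k=0$, a contradiction. Thus $S=\{\pm k\}$ with $\mathbf c_k\cdot\mathbf c_k=0$, which is the spiral.

*Up to symmetries, the homogeneous state is the only periodic classical ground state of the gauged ferromagnet.* Every crystal has strictly higher energy, despite the finite-momentum zero modes found in Ref. [7].

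## VII. Summary and conclusions

We have studied the Higgs mechanism with type-II NG bosons when the gauge field itself neutralizes the condensate. For SU(3) and SU(4) the ground state is the simplex condensate (11). The total number of modes is unchanged by gauging, in agreement with Refs. [4,6]. The low-energy spectrum, however, contains no type-II boson and no massless gauge boson. It consists of four type-I NG bosons.

The change at $N=5$ has a geometric origin. Saturating the energy bound requires the three spatial derivatives of $\phi$ to span the $N-1$ color directions orthogonal to $\phi$, one for each type-II boson of the ungauged model. When this is impossible the energy is strictly higher. It always obeys Eq. (20), and at weak coupling and large $N$ it is given by Eq. (21). For the gauged ferromagnet, a similar bound excludes crystalline ground states.

All these results are at tree level. We have not identified the ground state at finite $N\ge5$, and we have not computed loop corrections.

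## Appendix

Here we derive Eqs. (17) and (18). Measure lengths in units of $1/\bar\kappa$, and put $\psi=\phi/\bar r$ and $\mathcal E=\bar\kappa E/(g\bar\omega\bar r^2)$. The curvature in these units is $\mathcal B=gB/\bar\kappa^2=B/(\sqrt2\bar\omega\bar r)$. Then

$$
\eta R=\|D\psi\|^2+\tfrac12\|\mathcal E\|^2,\qquad \delta\equiv\|\mathcal B\|\to0 .
$$

Introduce the bounded fields

$$
\chi=\frac{\psi}{\max(1,|\psi|)},\qquad X=(\chi\chi^\dagger)^\circ .
$$

They satisfy $|\chi|\le1$, $|X|\le1$, $|D\chi|\le|D\psi|$ and $|DX|\le2|D\psi|$. We also have

$$
|\rho-\bar\omega(\phi\phi^\dagger)^\circ|\le r|\pi+i\bar\omega\phi|,\qquad |(\psi\psi^\dagger)^\circ-X|\le(|\psi|^2-1)_+ .
$$

Equations (3) and (16) therefore imply

$$
\|\chi-\psi\|\to0,\qquad \big\||\chi|^2-1\big\|\to0,\qquad \langle|D_i\mathcal E_i-X|\rangle\to0 . \tag{A1}
$$

**Parallel transport.** The operator $T_y$ preserves $\|\cdot\|$ and has adjoint $T_{-y}$. For $Y=\chi$ or $X$,

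$$
\|T_yY-Y\|\le\|y\cdot DY\|,\qquad \|T_yT_zY-T_{y+z}Y\|\le|y||z|\,\delta . \tag{A2}
$$

The first estimate follows by integrating along the segment. For the second, the non-Abelian Stokes formula bounds the distance of a triangle's holonomy from the identity, in operator norm, by the integral of $|\mathcal B|$ over the triangle. The area is at most $|y||z|/2$, and the adjoint action costs a factor of two. Minkowski's inequality for the average over $x$ gives the result. No constant depends on $N$.

**Limiting measures.** Define

$$
\Gamma(y)=\langle\chi^\dagger T_y\chi\rangle,\qquad G(y)=\langle\mathrm{Tr}\,XT_yX\rangle .
$$

These functions are bounded, and by Eq. (A2) they are equicontinuous on bounded sets. We pass to a subsequence along which they converge locally uniformly and along which $\eta$, $\|D\psi\|$ and $\|\mathcal E\|$ converge. For any points $y_l$ and numbers $c_l$, Eq. (A2) gives

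$$
\sum_{l,l'}c_l^*c_{l'}\Gamma(y_{l'}-y_l)=\Big\|\sum_lc_lT_{y_l}\chi\Big\|^2+O(\delta),
$$

and likewise for $G$. Both limits are thus positive-definite functions. Their values at the origin are $1$ and $\eta$, by Eq. (A1). Bochner's theorem identifies them with $\hat\nu$ and $\eta\hat\sigma$ for probability measures $\nu$ and $\sigma$. The measure $\sigma$ is even because $G$ is real. By Eq. (A1), $\langle\psi^\dagger T_y\psi\rangle$ also tends to $\hat\nu$.

Before the limit is taken,

$$
G(y)=\langle|\chi^\dagger T_y\chi|^2\rangle-\frac1N\langle|\chi|^2|T_y\chi|^2\rangle\ge|\Gamma(y)|^2-\frac1N .
$$

This proves Eq. (17).

**Gradient energy.** Apply the first estimate in Eq. (A2) to steps of length $s$ along the three axes. In the limit,

$$
\sum_i\int\frac{2(1-\cos sk_i)}{s^2}\,d\nu\le\lim\|D\psi\|^2 .
$$

Fatou's lemma as $s\to0$ yields

$$
\int k^2d\nu\le\lim\|D\psi\|^2 . \tag{A3}
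$$

**Electric energy.** For a real, even Schwartz function $w$, put $\Theta=\int w(z)T_zX\,d^3z$. This field is Lipschitz for each state and is bounded by $\int|w|$. Taking an infinitesimal $y$ in the second estimate of Eq. (A2) gives

$$
\Big\|D_i\Theta+\int\partial_iw(z)\,T_zX\,d^3z\Big\|\le\delta\int|z||w(z)|\,d^3z .
$$

Using Eqs. (A1) and (A2) and dominated convergence, we find

$$
\|D\Theta\|^2\to\eta\int q^2\hat w^2d\sigma,\qquad \langle\mathrm{Tr}\,\Theta D_i\mathcal E_i\rangle\to\eta\int\hat w\,d\sigma .
$$

Expanding $\|\mathcal E+D\Theta\|^2\ge0$ and integrating by parts therefore gives

$$
\lim\|\mathcal E\|^2\ge\eta\int(2\hat w-q^2\hat w^2)\,d\sigma .
$$

Choose $\hat w$ to be $(q^2+\epsilon)^{-1}$ times a smooth even cutoff with values in $[0,1]$. The integrand is then at least $\hat w$. Removing the cutoff and letting $\epsilon\downarrow0$, monotone convergence gives

$$
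\lim\|\mathcal E\|^2\ge\eta\int\frac{d\sigma}{q^2}. \tag{A4}
$$

Equations (A3) and (A4) prove Eq. (18).

## References

[1] H. B. Nielsen and S. Chadha, Nucl. Phys. B **105**, 445 (1976).

[2] V. A. Miransky and I. A. Shovkovy, Phys. Rev. Lett. **88**, 111601 (2002); T. Schäfer, D. T. Son, M. A. Stephanov, D. Toublan and J. J. M. Verbaarschot, Phys. Lett. B **522**, 67 (2001).

[3] H. Watanabe and H. Murayama, Phys. Rev. Lett. **108**, 251602 (2012); Y. Hidaka, Phys. Rev. Lett. **110**, 091601 (2013).

[4] Y. Hama, T. Hatsuda and S. Uchino, Phys. Rev. D **83**, 125009 (2011), arXiv:1102.4145.

[5] J. I. Kapusta, Phys. Rev. D **24**, 426 (1981).

[6] S. Gongyo and S. Karasawa, Phys. Rev. D **90**, 085014 (2014), arXiv:1404.1892.

[7] H. Watanabe and H. Murayama, Phys. Rev. D **90**, 121703 (2014), arXiv:1405.0997.

[8] A. D. Linde, Phys. Lett. B **86**, 39 (1979).

[9] V. P. Gusynin, V. A. Miransky and I. A. Shovkovy, Phys. Lett. B **581**, 82 (2004), hep-ph/0311025.

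[10] E. B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976); S. Coleman, S. Parke, A. Neveu and C. M. Sommerfield, Phys. Rev. D **15**, 544 (1977).

[11] N. Ejiri, Proc. Amer. Math. Soc. **84**, 243 (1982); A.-M. Li and G. Zhao, Arch. Math. **62**, 562 (1994).

[12] P. Biler, C. Imbert and G. Karch, C. R. Math. **349**, 641 (2011); D. Chafaï, E. B. Saff and R. S. Womersley, J. Math. Anal. Appl. **515**, 126367 (2022).
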